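# A Penguin Cannot Hide in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the $Z$-penguin in constrained minimal flavor violation assume either that new box diagrams are small or that the $Zb\bar b$ vertex depends weakly on momentum. We replace both assumptions by inequalities valid at one loop for any number of new scalars and fermions that couple to the top-quark doublet and to left-handed leptons. If the new fields are weak singlets and doublets, dimension-six boxes cannot raise the sum of the $K\to\pi\nu\bar\nu$ and $B_s\to\mu^+\mu^-$ loop functions. Present data then give $\Delta C>-0.22$, and $\Delta C>-0.14$ for doublet mediators, compared with $-0.41$ from $R_b^0$. The momentum dependence of the vertex is bounded by $B_s$ mixing and one oblique parameter.

## I. Introduction

Heavy particles leave traces both in electroweak precision observables and in flavor-changing decays. Minimal flavor violation [1] ties the two together. In its constrained version (CMFV) [2], the $\nu\bar\nu$ modes, the $\mu^+\mu^-$ modes and meson mixing are governed by three real functions $X$, $Y$ and $S$. The $Z$-penguin function $C$, which is about $0.8$ in the standard model (SM), contributes equally to $X$ and $Y$.

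Haisch and Weiler [3, 4] used the link between $C$ and $Z\to b\bar b$, noted earlier in [5], to bound the new-physics contribution:

$$\Delta C\in[-0.483,\,0.368]\qquad(95\%\ {\rm CL}).\tag{1}$$

They took the new vertex to change by at most 10% between $q^2=0$ and $M_Z^2$, and they neglected new boxes. Both assumptions were supported by examples and left as possible loopholes.

The strongest constraint now comes from $B_s\to\mu^+\mu^-$ [6, 7]. With the inputs used below it gives $\Delta C>-0.14$, but only if semileptonic four-fermion operators are set to zero. If they are left free, a box can cancel the penguin, and one falls back on the $Z$ pole. There $R_b^0$ gives $\Delta C>-0.41$, still under the first assumption.

We show that in a large class of models the boxes are not free in the relevant direction, and that unitarity bounds the momentum dependence. For singlet and doublet fields we obtain

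$$-0.22<\Delta C<0.21+0.43\sqrt V\qquad(95\%\ {\rm CL}),\tag{2}$$

where $V$ is an oblique parameter, typically of order $0.01$. The lower limit requires only that $X$ and $Y$ keep their SM signs. The upper limit excludes self-conjugate mediators, in a sense specified below.

Our main tool, the forward sum rule for dimension-six operators, is known [8]. Guedes, McCullough and Olgoso recently used it to classify the signs of one-loop Higgs and four-fermion coefficients [9]. Generic one-loop amplitudes are given in [10], and the positivity of $\Delta S$ in CMFV is due to Blanke and Buras [11]. To our knowledge, the inequalities for the penguin and the limits derived from them are new.

## II. General considerations

We consider new scalars and fermions that have no vacuum expectation values and do not mix with SM fields. They form three sets that do not mix with each other: color-triplet quark partners $Q$, colorless lepton partners $L$, and colorless mediators $\chi$. The right-handed top quark may be one of the $Q$.

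The Yukawa couplings to SM fermions are of the types $qQ\chi$ and $\ell L\chi$. Here $q=(t_L,\sum_iV_{ti}d_{Li})$ is the doublet selected by the top Yukawa coupling. The $\ell$ are the left-handed lepton doublets, whose couplings are flavor conserving and universal. Multiplicities, hypercharges, coupling strengths and masses are arbitrary, provided that pair thresholds lie above $M_Z$. We work at one loop with massless external fermions.

Let $b$ denote the lower component of $q$. A flavor-changing amplitude is the diagonal amplitude for $b$ times $V_{tj}^*V_{ti}$. With $J_f^\alpha=\bar f\gamma^\alpha P_Lf$ and $U=G_F^2M_W^2/\pi^2$, the new contributions are

$$\mathcal H=U\left[\tfrac14\Delta S\,J_b\!\cdot\!J_b+2\Delta X\,J_b\!\cdot\!J_\nu-2\Delta Y\,J_b\!\cdot\!J_\mu\right],\tag{3}$$

up to terms with a muon vector current, which do not affect $B_s\to\mu^+\mu^-$. As in [3], the non-universal vertex is

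$$F(q^2)\,J_b\!\cdot\!Z,\qquad F(q^2)=\frac{g^3}{8\pi^2c_W}\,\Delta C(q^2),\tag{4}$$

and $\Delta C\equiv\Delta C(0)$. If the boxes add $c_\ell\,J_b\!\cdot\!J_\ell$ to $\mathcal H$, then

$$\Delta X=\Delta C+\frac{c_\nu}{2U},\qquad \Delta Y=\Delta C-\frac{c_\mu}{2U}.\tag{5}$$

No gauge boson runs in these loops, so each term is gauge independent.

**Boxes as cross sections.** Write the box contribution to forward $b\bar\ell$ scattering as $A(s)=s\,f(s)$, so that $f(0)=2c_\ell$. Each box has one $Q$ line, one $L$ line and two mediator lines. At $t=0$ its Feynman denominator is

$$\mathcal D=\sum_ix_im_i^2\mp x_Qx_L\,s ,$$

with the upper sign for direct and the lower sign for crossed boxes. Scalar mediators contribute to $f$ through $\int dx/\mathcal D$ and $s\int dx\,x_Qx_L/\mathcal D^2$. Fermionic mediators contribute through $\int dx/\mathcal D$ or $m_\chi m_{\chi'}\int dx/\mathcal D^2$.

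Hence $f$ is analytic apart from real cuts at $|s|\ge(m_Q+m_L)^2$, and it decreases at least as $\ln^2|s|/|s|$. By the optical theorem, the two discontinuities are the Born cross sections $\sigma(b\bar\ell)$ and $\sigma(b\ell)$ for producing a quark partner and a lepton partner. Cauchy's theorem gives, with no subtraction,

$$2c_\ell=\frac1\pi\int\frac{ds}{s}\left[\sigma(b\bar\ell)-\sigma(b\ell)\right].\tag{6}$$

For any initial state $i$, define

$$\Sigma(i)=\frac1{4\pi U}\int\frac{ds}{s}\,\sigma(i)\ \ge0 .\tag{7}$$

Equation (5) becomes

$$\begin{aligned}\Delta X&=\Delta C+\Sigma(b\bar\nu)-\Sigma(b\nu),\\ \Delta Y&=\Delta C-\Sigma(b\bar\mu)+\Sigma(b\mu).\end{aligned}\tag{8}$$

These relations hold for any representations and to all orders in electroweak symmetry breaking.

**Singlets and doublets.** Suppose that all new fields are $SU(2)$ singlets or doublets. For the moment, let the masses of the mediators and lepton partners respect $SU(2)$. The colored sector may feel symmetry breaking in any way, for example through $m_t$ or stop mixing.

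Split $\Sigma=\Sigma_1+\Sigma_2$ according to whether the lepton partner produced is a singlet or a doublet. The final states differ, so the two parts do not interfere.

A doublet partner couples to $\ell$ only through singlet mediators. The muon and the neutrino then produce its two degenerate components with equal amplitudes:

$$\Sigma_2(b\mu)=\Sigma_2(b\nu),\qquad\Sigma_2(b\bar\mu)=\Sigma_2(b\bar\nu).\tag{9}$$

A singlet partner couples to $\ell$ only through doublet mediators. At the quark vertex a doublet mediator couples to a singlet colored field, so it carries $T_3=-\frac12$ away from $b$. To turn it into a singlet, the incoming lepton must have $T_3=+\frac12$. It is therefore $\nu$ or $\bar\mu$, and

$$\Sigma_1(b\mu)=\Sigma_1(b\bar\nu)=0.\tag{10}$$

Adding the two lines of (8) and using (9) and (10), we find

$$\boxed{\ \Delta C=\tfrac12(\Delta X+\Delta Y)+\tfrac12\left[\Sigma_1(b\nu)+\Sigma_1(b\bar\mu)\right]\ \ge\ \tfrac12(\Delta X+\Delta Y).\ }\tag{11}$$

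A destructive penguin can be cancelled in one of the two decays, but it then shows up at least twice as strongly in the other. The argument includes Majorana fermions and real scalars.

If all mediators are doublets, which is the structure of the top Yukawa coupling itself, then $\Sigma_2=0$. Equation (8) then gives the stronger result

$$\Delta C\ge\max(\Delta X,\Delta Y).\tag{12}$$

If symmetry breaking also affects the mediators or lepton partners, (11) and (12) remain true for the dimension-six part of the boxes. The corrections are boxes suppressed by a further factor $v^2/m^2$, where $m$ is a new mass.

**Arbitrary isospin.** Suppose instead that a conserved charge forces quarks and leptons to emit mediators of the same charge. The channels $b\mu$ and $b\nu$ are then closed. If they emit opposite charges, $b\bar\mu$ and $b\bar\nu$ are closed. For any representations and any symmetry breaking, (8) gives

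$$\begin{aligned}\Delta Y\le\Delta C\le\Delta X&\qquad\text{(same charge)},\\ \Delta X\le\Delta C\le\Delta Y&\qquad\text{(opposite charge)}.\end{aligned}\tag{13}$$

In the second case isospin improves the lower bound at dimension six. The state $b\mu$ is pure $I=1$, whereas $b\nu$ is an equal mixture of $I=0$ and $I=1$. Hence $2\Sigma(b\nu)\ge\Sigma(b\mu)$ and

$$\Delta C\ge\tfrac13(2\Delta X+\Delta Y).\tag{14}$$

**Meson mixing.** The rest of this section requires one more condition:

> (N) The field $b$ does not emit both a mediator and its antiparticle. In particular, it emits no self-conjugate mediator.

This holds whenever the quark partners coupled to $b$ have charge $2/3$. It closes the $bb$ channel.

For a color-singlet $b\bar b$ pair, an interaction $c\,J_b\!\cdot\!J_b$ gives the forward amplitude $16\,c\,s$. The factors are $2$ for identical currents, $2s$ from the spinors, and $3+1$ from the two color contractions. The argument leading to (6) then shows that the pure Yukawa boxes contribute $\Sigma(b\bar b)$ to $\Delta S$. The final states are now pairs of partners or pairs of mediators.

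If the top quark is a partner, there are also boxes with one new charged scalar $a$ and one $W$ or Goldstone boson. They have the two-Higgs-doublet form [12]

$$\Delta S_{\rm mix}=\sum_a\frac{|y_a|^2}{y_t^2}\,x_t^2\int_0^\infty\frac{d\tau\;\tau\,(2+\tau/2)}{(\tau+1)(\tau+x_a)(\tau+x_t)^2}\ \ge0,$$

where $x_i=m_i^2/M_W^2$ and $y_a$ is the coupling of $a$ to $b$ and $t_R$. Therefore

$$\Delta S\ge\Sigma(b\bar b)\ge0.\tag{15}$$

**Momentum dependence.** We apply the Cauchy–Schwarz inequality to the unitarity relation, a classic method for bounding form factors [13]. With massless external quarks, $F$ has only normal thresholds and grows logarithmically, so

$$F(M_Z^2)-F(0)=\frac{M_Z^2}{\pi}\int ds\,\frac{{\rm Im}\,F(s)}{s\,(s-M_Z^2)}.\tag{16}$$

Choose the polarization of the virtual $Z$ to match the helicities of a color-singlet $b\bar b$ pair. The vertex then has matrix element $\sqrt{6s}\,F$, and unitarity reads

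$$2\sqrt{6s}\;{\rm Im}\,F=\sum_n\int d\Phi_n\,\mathcal M^*(b\bar b\to n)\,\mathcal M(Z\to n).$$

The squared norms of the two amplitudes on the right are $2s\,\sigma(b\bar b)$ and $2\,{\rm Im}\,\Pi$. Here $\Pi$ is the transverse $Z$ self-energy due to the new particles, with the top quark included if it is a partner. Thus

$$({\rm Im}\,F)^2\le\tfrac16\,\sigma(b\bar b)\,{\rm Im}\,\Pi .\tag{17}$$

The oblique parameter $V$ of [14] has the spectral representation

$$\alpha V=\frac{M_Z^2}{\pi}\int ds\,\frac{{\rm Im}\,\Pi(s)}{s\,(s-M_Z^2)^2}.$$

Insert (17) into (16) and apply the Cauchy–Schwarz inequality to the $s$ integral. Using (7) and (15),

$$|F(M_Z^2)-F(0)|^2\le M_Z^2\,\alpha V\,\frac1{6\pi}\int\frac{ds}{s}\,\sigma(b\bar b)\le\tfrac23\,M_Z^2\,\alpha V\,U\,\Delta S.\tag{18}$$

With (4), $U=g^4/(32\pi^2M_W^2)$ and $4\pi\alpha=g^2s_W^2$, this becomes

$$\boxed{\ |\Delta C(M_Z^2)-\Delta C|\le s_W\sqrt{\tfrac{\pi}{3}\,V\,\Delta S}\simeq0.49\sqrt{V\Delta S}.\ }\tag{19}$$

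No momentum expansion has been made. The bound holds for arbitrary representations, mixing and lepton couplings.

## III. Model calculations

A few examples check the normalizations and show how sharp the inequalities are.

Take a scalar mediator of mass $m$ and fermionic partners of negligible mass, with couplings $y_b$ and $y_\ell$. In the open channel,

$$\sigma=\frac{y_b^2y_\ell^2}{16\pi s^2}\int_0^s\frac{\tau^2\,d\tau}{(\tau+m^2)^2},\qquad\int\frac{ds}{s}\,\sigma=\frac{y_b^2y_\ell^2}{32\pi m^2}.$$

Equation (6) gives $|c_\ell|=y_b^2y_\ell^2/(64\pi^2m^2)$, which is the value of the box diagram at zero external momenta. For $y_by_\ell=2$ and $m=500$ GeV one has $\Sigma=0.14$. This is three times the present uncertainty of $Y$, so boxes cannot be dismissed in general.

If the mediator is a complex singlet, the hypercharge of the lepton partner decides which channel is open. One finds $\Delta X=\Delta C\pm\epsilon$ and $\Delta Y=\Delta C\mp\epsilon$, with $\epsilon>0$ and either sign possible. Hence (11) can be saturated, and no other weighted mean of $\Delta X$ and $\Delta Y$ bounds $\Delta C$ from below.

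The restriction on representations in (11) cannot be dropped. Take a doublet mediator, a singlet quark partner, and two triplet lepton partners, one produced in $b\ell$ and one in $b\bar\ell$ collisions. The final states have $I=1$. For suitable couplings, $\Sigma(b\mu)=\Sigma(b\bar\nu)=\epsilon$ and $\Sigma(b\nu)=\Sigma(b\bar\mu)=\epsilon/2$. Then $\Delta X=\Delta Y=\Delta C+\epsilon/2$.

To test (18), take a Dirac mediator and a scalar partner of equal mass $m$, with Yukawa coupling $y$. Keep only the vector coupling $\kappa$ of the $Z$ to the mediator. With $\mathcal D=m^2-xx'q^2$,

$$F(q^2)={\rm const}+\frac{\kappa y^2}{16\pi^2}\int_{x+x'\le1}dx\,dx'\left[\frac{m^2+xx'q^2}{\mathcal D}-\ln\mathcal D\right].$$

To leading order in $M_Z^2/m^2$,

$$F(M_Z^2)-F(0)=\frac{\kappa y^2M_Z^2}{128\pi^2m^2},\qquad\frac{U\Delta S}{4}=\frac{y^4}{384\pi^2m^2},\qquad\alpha V=\frac{\kappa^2M_Z^2}{60\pi^2m^2}.$$

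The shift of $F$ reaches 73% of the value allowed by (18). When all masses in the loop respect $SU(2)\times U(1)$, the Ward identity gives $F(0)=0$ while $F(M_Z^2)\ne0$. No general relative bound such as 10% can therefore exist, and the additive form of (19) is necessary.

The last formula also sets the scale of $V$. A higgsino-like doublet of mass 200 GeV contributes $0.008$, and the top quark contributes about $0.004$. The range $V\le0.1$ thus accommodates about a dozen such doublets.

Among the models studied in [3], the two-Higgs-doublet models at small $\tan\beta$ belong to our class. So do the top-Yukawa parts of the supersymmetric and extra-dimensional models. All of these have doublet mediators and satisfy (N). Our class does not include new vector bosons, gauginos coupled to all quark generations, heavy quarks that mix with the top, or couplings to right-handed leptons.

## IV. Numerical analysis

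We use Gaussian error propagation. All limits are ends of two-sided 95% intervals, as in (1).

The tension between determinations of $|V_{cb}|$ can be avoided by normalizing to meson mixing [15]. For $S=S_{\rm SM}=2.31$, the observables $\Delta M_s$, $\Delta M_d$ and $S_{\psi K_S}$ give the reference values $|V_{cb}|=42.6\times10^{-3}$, $\gamma=64.6^\circ$ and $\beta=22.2^\circ$ [16]. In CMFV the angles are unchanged, and $|V_{cb}|^2$ is divided by $\rho=S/S_{\rm SM}$. The rare decays therefore measure

$$\hat X=X/\rho,\qquad\hat Y=Y/\sqrt\rho .$$

Equation (15) gives $\rho\ge1$. If (N) fails, $\rho\ge1$ still follows from the tree-level values $|V_{cb}|=42.16(50)\times10^{-3}$ (inclusive) and $39.21(62)\times10^{-3}$ (exclusive) [16], within errors smaller than those assigned below. For positive $X$ and $Y$ we conclude that

$$X\ge\hat X,\qquad Y\ge\hat Y .\tag{20}$$

We take $X_{\rm SM}=1.462$, $Y_{\rm SM}=0.94$ and the charm contribution $P_c=0.405\pm0.024$ [16, 17]. With the reference parameters, the standard expressions become

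$$\begin{aligned}10^{11}\,\mathcal B(K^+\to\pi^+\nu\bar\nu)&=2.04\,\hat X^2+2.36\,\hat X+0.80,\\ 10^{9}\,\overline{\mathcal B}(B_s\to\mu^+\mu^-)&=3.78\,(\hat Y/Y_{\rm SM})^2 .\end{aligned}\tag{21}$$

They reproduce the SM values of [16]. We do not use $\epsilon_K$, and so assign the full uncertainty of the mixing matrix elements. This is 5% on $|V_{ts}V_{td}|$ and 4.8% on the coefficient $3.78$.

The measured values of the two left-hand sides are $9.6^{+1.9}_{-1.8}$ [18] and $3.34\pm0.27$ [19]. The latest LHCb result [20] agrees with the second. Solving (21) gives

$$\begin{aligned}\hat X-X_{\rm SM}&=+0.115\pm0.228\pm0.079\pm0.040,\\ \hat Y-Y_{\rm SM}&=-0.056\pm0.037\pm0.021 .\end{aligned}\tag{22}$$

The first error is experimental. It is the shift under a $1.96\sigma$ downward fluctuation, divided by $1.96$. This is conservative for lower limits, because $\hat X$ and $\hat Y$ are concave functions of the rates. The second error comes from the mixing matrix elements and is taken to be fully correlated. The third comes from $P_c$ and $X_{\rm SM}$.

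The mean of the two lines in (22) is $0.030\pm0.128$. Equations (11) and (20) then give

$$\Delta C>-0.22 .\tag{23}$$

The other inequalities are evaluated in the same way in Table I.

**Table I.** Lower limits on $\Delta C$ at 95% CL. None neglects the boxes or assumes a momentum dependence for the vertex.

| New fields | Relation | Lower limit |
|---|---|---|
| Doublet mediators, singlet partners | (12) | $-0.14$ |
| Any singlets and doublets | (11) | $-0.22$ |
| Any isospin, same charge | (13) | $-0.14$ |
| Any isospin, opposite charge | (13) | $-0.36$ |
| The same, at dimension six | (14) | $-0.27$ |
| Any isospin, condition (N) | (19), (25) | $-0.41-0.43\sqrt V$ |

For the upper limit we turn to $R_b^0$, which is insensitive to boxes. The shift of the left-handed coupling is $\delta g_L=g^2\Delta C(M_Z^2)/(8\pi^2)=0.0054\,\Delta C(M_Z^2)$. With $g_L=-0.421$ and $g_R=0.077$,

$$\delta R_b^0=R_b^0(1-R_b^0)\,\frac{2g_L\,\delta g_L}{g_L^2+g_R^2}=-0.0042\,\Delta C(M_Z^2).\tag{24}$$

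The measurement exceeds the SM value by $(4.1\pm6.6)\times10^{-4}$ [21]. Including a theory error of $10^{-4}$, we obtain $\Delta C(M_Z^2)=-0.098\pm0.159$. Other $Z$-pole observables would narrow this somewhat, but only under assumptions about oblique and leptonic corrections.

The exclusive $|V_{cb}|$ allows the largest mixing contribution. It gives $\rho=1.18\pm0.07$, so that $\Delta S<0.75$. Adding the bound (19) linearly yields

$$-0.41-0.43\sqrt V<\Delta C<0.21+0.43\sqrt V .\tag{25}$$

Together with (23), this establishes (2). The upper limit is $0.26$ for $V=0.01$ and $0.35$ for $V=0.1$.

Equation (25) also shows how mild the sign premise in (20) is. The negative solutions of (21) require $\Delta Y<-1.7$ or $\Delta X<-3.7$. For $V\le0.1$ one has $\Delta C>-0.55$. A sign reversal would therefore need a box contribution above $1.1$, which is more than the whole of $Y_{\rm SM}$.

For doublet mediators, the inequalities also bound the unobserved decay $K_L\to\pi^0\nu\bar\nu$. Set $a=X_{\rm SM}+\Delta C(M_Z^2)$, $k=0.75\sqrt V$ and $u=\sqrt{\rho-1}$. Equations (12) and (19) give

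$$\hat X\le\frac{a+ku}{1+u^2}\le\frac{a+\sqrt{a^2+k^2}}{2}\le a+\frac{k^2}{4a}.$$

The last term is about $0.01$ or less for $V\le0.1$. Including a 5.7% error on ${\rm Im}(V_{ts}^*V_{td})$, we find $\hat X<1.74$. The reference SM branching ratio is $2.94\times10^{-11}$ [16], so

$$\mathcal B(K_L\to\pi^0\nu\bar\nu)<4.2\times10^{-11}.\tag{26}$$

This holds for arbitrary lepton couplings within the class and needs no input on $|V_{cb}|$. The charged mode alone gives about $5.3\times10^{-11}$. The limit of [4], which neglects boxes, is $4.38\times10^{-11}$.

## V. Conclusions

For the one-loop scalar and fermion models considered here, both loopholes in the bound (1) are closed. With singlets and doublets, the room for a destructive penguin is less than half of that in (1), and about half of what $R_b^0$ leaves today. With doublet mediators, the limit previously obtained by discarding the boxes holds with the boxes included.

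We have not improved on that box-free number itself, and on the constructive side the gain is mainly in rigor. Models with new vector bosons or mixing with SM fermions remain open. Since the error of (23) is dominated by $K^+\to\pi^+\nu\bar\nu$, the full NA62 data set will sharpen it directly.

## References

[1] G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, hep-ph/0207036.

[2] A. J. Buras *et al.*, hep-ph/0007085; M. Blanke *et al.*, hep-ph/0604057.

[3] U. Haisch and A. Weiler, arXiv:0706.2054.

[4] U. Haisch, "How To Kill a Penguin," arXiv:0706.3444.

[5] M. S. Chanowitz, hep-ph/9905478.

[6] D. Guadagnoli and G. Isidori, arXiv:1302.3909.

[7] L. Allwicher and M. Bordone, arXiv:2607.24494.

[8] J. Gu and L.-T. Wang, arXiv:2008.07551; G. N. Remmen and N. L. Rodd, arXiv:2010.04723; A. Azatov, D. Ghosh and A. H. Singh, arXiv:2112.02302.

[9] G. Guedes, M. McCullough and P. Olgoso, arXiv:2612.06402.

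[10] B. Gripaios, M. Nardecchia and S. A. Renner, arXiv:1509.05020; P. Arnan *et al.*, arXiv:1608.07832 and arXiv:1904.05890; J. Brod and M. Gorbahn, arXiv:1903.05116.

[11] M. Blanke and A. J. Buras, hep-ph/0610037.

[12] L. F. Abbott, P. Sikivie and M. B. Wise, Phys. Rev. D **21**, 1393 (1980).

[13] S. D. Drell, A. C. Finn and A. C. Hearn, Phys. Rev. **136**, B1439 (1964); S. Okubo, Phys. Rev. D **3**, 2807 (1971).

[14] I. Maksymyk, C. P. Burgess and D. London, hep-ph/9306267.

[15] A. J. Buras, hep-ph/0303060.

[16] A. J. Buras and E. Venturini, arXiv:2109.11032 and arXiv:2203.11960.

[17] J. Brod, M. Gorbahn and E. Stamou, arXiv:2105.02868; C. Bobeth *et al.*, arXiv:1311.0903.

[18] NA62 Collaboration, arXiv:2607.16413.

[19] Particle Data Group, Phys. Rev. D **110**, 030001 (2024), and 2025 update.

[20] LHCb Collaboration, arXiv:2611.00230.

[21] LEP and SLD Collaborations, hep-ex/0509008; the difference from the SM is as quoted by L. Born, A. Greljo and A. E. Thomsen, arXiv:2604.26817.
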